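\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\id{{\rm id}}
\def\Alt{{\rm Alt}}
\def\Map{{\rm Map}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gd{\mathfrak{d}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\gs{\mathfrak{s}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large \bf On biperfect Hopf algebras and twists\\[2mm]
of Belavin-Drinfeld type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{{\bf Abstract}}
\vskip .3cm
\noindent
We construct non-semisimple finite-dimensional Hopf algebras which have
neither nontrivial group-like elements nor nontrivial characters. They are
obtained by twisting with shifted copies of a universal $R$-matrix. We also
find a biperfect Hopf algebra of dimension $921\,600$ and a biperfect Lie
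bialgebra of dimension $12$. This answers four questions of Etingof, Gelaki,
Guralnick and Saxl.

\newpage

\noindent
{\bf 1.}
A finite-dimensional Hopf algebra $H$ is called biperfect \cite{EGGS} if the
group $G(H)$ of its group-like elements and the group $G(H^*)$ of its
characters are both trivial. A Lie bialgebra $\ga$ is called biperfect if
$\ga$ and $\ga^*$ are both perfect Lie algebras.

Such objects are hard to find. A triangular semisimple Hopf algebra of
dimension greater than one has a nontrivial group-like element \cite{EG}. By
Radford's formula \cite{Rad}, so does $H$ or $H^*$ whenever the antipode
satisfies $S^4\neq\id$. The first nontrivial biperfect Hopf algebra was
constructed by Etingof, Gelaki, Guralnick and Saxl \cite{EGGS} from an exact
factorization of the Mathieu group $M_{24}$. It is semisimple, and its
dimension is $|M_{24}|=244\,823\,040$. The same paper asks whether there exist

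\medskip
(a) a non-semisimple biperfect Hopf algebra;

(b) a biperfect Hopf algebra $H$ with $1<\dim H<|M_{24}|$;

(c) a nonzero biperfect Lie bialgebra;

(d) a nonzero quasitriangular Lie bialgebra with injective cocommutator.

\medskip
\noindent
Exact factorizations of almost simple groups have since been classified
\cite{LWX}, but a factorization of a finite group always gives a semisimple
Hopf algebra. To our knowledge these four questions have remained open. We
show that the answer to each of them is positive. For (a) we prove more: any
two finite groups occur as $G(H)$ and $G(H^*)$ for a non-semisimple $H$.

The method comes from the work of Isaev and Ogievetsky \cite{IO} on the
quantization of Belavin-Drinfeld triples \cite{BD}; see also
\cite{ESS,Ho}. There a nilpotent map $\tau$ between two sets of simple roots
gives a solution of the twist equation
\be
\label{twist}
F_{12}\,(\Delta\otimes\id)F=F_{23}\,(\id\otimes\Delta)F
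\ee
as an ordered product. One factor lies in the Cartan subalgebra, and the
others are copies of the inverse $R$-matrix, shifted in the second leg by
$\tau,\tau^2,\dots,\tau^N$. Twisting does not change the characters of a Hopf
algebra. It does change the group-like elements: a point of the torus stays
group-like only if $\alpha$ and $\tau(\alpha)$ take equal values on it. For a
simple Lie algebra the point $q^{2\rho}$ always survives.

We replace the triple by a nilpotent endomorphism of a finite group and use a
twist of the same shape,
\be
\label{shape}
F=K\cdot F^{(N)}\cdots F^{(2)}\cdot F^{(1)}\; .
\ee
Now the data can be chosen so that no nontrivial group-like element survives,
not even those which support the skew-primitive elements of a non-semisimple
Hopf algebra. The construction is compared with \cite{EGGS} after the Theorem
below.

The paper is organized as follows. Section 2 introduces triples and a modified
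basis adapted to them. The twist is constructed in Section 3, and the
group-like elements of the twisted algebra are found in Section 4. Section 5
contains the answer to (a). Section 6 gives the counterpart of Section 4 for
Lie bialgebras. The examples in Section 7 answer (b), (c) and (d).

All Hopf algebras and Lie algebras are finite-dimensional and defined over
$\C$. For a finite group $X$ we put $\widehat X={\rm Hom}(X,\C^*)$ and
$H^2(X)=H^2(X,\C^*)$.

\vspace{0.5cm}
\noindent
{\bf 2.} {\it Triples and the modified basis.}
\vspace{0.5cm}

Let $M$ and $\Gamma$ be subgroups of a finite group such that $\Gamma$
normalizes $M$. We write ${}^\gamma x=\gamma x\gamma^{-1}$. Let $\C(M)$ be the
algebra of functions on $M$, with the basis of idempotents $\delta_x$. The
crossed product $A=\C(M)\rtimes\Gamma$ is a Hopf algebra with
\be
\label{A}
\gamma\,\delta_x=\delta_{{}^\gamma x}\,\gamma\; ,\qquad
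\Delta(\delta_x)=\sum_{yz=x}\delta_y\otimes\delta_z\; ,\qquad
\Delta(\gamma)=\gamma\otimes\gamma\; .
\ee
For $M=\Gamma$ it is the Drinfeld double $D(\Gamma)$, with the universal
$R$-matrix
\be
\label{R}
{\cal R}=\sum_{x\in\Gamma}\delta_x\otimes x\; .
\ee

We call $(M,\Gamma,\tau)$ a {\it triple} if $\tau:M\to M\cap\Gamma$ is a
homomorphism and $\tau^{N+1}$ is the trivial homomorphism for some $N\geq0$.
The least such $N$ is the degree of the triple. Define two maps on $M$,
\be
\label{LB}
L(p)=p\,\tau(p)^{-1}\; ,\qquad
B(x)=\tau^N(x)^{-1}\cdots\tau^2(x)^{-1}\,\tau(x)^{-1}\; .
\ee
For $p=x\,\tau(x)\cdots\tau^N(x)$ we have $L(p)=x$ and $\tau(p)=B(x)^{-1}$,
because $\tau^{N+1}(x)=1$. Hence $L$ is a bijection of $M$, and
\be
\label{inv}
L^{-1}(x)=x\,B(x)^{-1}\; ,\qquad B(L(p))=\tau(p)^{-1}\; .
\ee
The {\it modified basis} of $\C(M)$ consists of the idempotents
\be
E_p=\delta_{L(p)}\; ,\qquad p\in M\; .
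\ee
The identity $L(pq)=L(p)\cdot{}^{\tau(p)}L(q)$ follows at once from
(\ref{LB}). So the pairs $(y,z)$ with $yz=L(r)$ are exactly the pairs
$(L(p),{}^{\tau(p)}L(q))$ with $pq=r$, and
\be
\label{DE}
\Delta(E_r)=\sum_{pq=r}E_p\otimes\tau(p)\,E_q\,\tau(p)^{-1}\; .
\ee

\vspace{0.5cm}
\noindent
{\bf 3.} {\it The twisting operator.}
\vspace{0.5cm}

Fix a triple of degree $N$ and a $2$-cocycle $\psi:M\times M\to\C^*$,
normalized by $\psi(1,p)=\psi(p,1)=1$. Put
\be
\label{factors}
F^{(k)}=\sum_{x\in M}\delta_x\otimes\tau^k(x)^{-1}\; ,\qquad
K=\sum_{p,q\in M}\psi(p,q)\,E_p\otimes E_q\; .
\ee
For $M=\Gamma$ the factor $F^{(k)}$ is ${\cal R}^{-1}$ with $\tau^k$ applied
to its second leg, as in \cite{IO}. The factor $K$ plays the role of the
Cartan twist.

\medskip
\noindent
{\bf Proposition 1.} {\it The element (\ref{shape}) with the factors
(\ref{factors}) is a twist for $A$. That is, it is invertible, it satisfies
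(\ref{twist}), and the counit applied to either of its legs gives $1$.}

\medskip
\noindent
{\bf Proof.} Each factor is invertible. By (\ref{LB}) and (\ref{inv}),
\be
\label{Ft}
\widetilde F:=F^{(N)}\cdots F^{(1)}=\sum_x\delta_x\otimes B(x)
=\sum_p E_p\otimes\tau(p)^{-1}\; .
\ee
The counit is $1$ on $E_1$ and $0$ on the other $E_p$, which gives the last
assertion. Let $\widetilde\Delta(a)=\widetilde F\,\Delta(a)\,\widetilde
F^{-1}$. Then (\ref{DE}) becomes
\be
\label{DEt}
\widetilde\Delta(E_r)=\sum_{pq=r}E_p\otimes E_q\; .
\ee
Therefore
$$
\widetilde F_{12}\,(\Delta\otimes\id)\widetilde F
=\bigl((\widetilde\Delta\otimes\id)\widetilde F\bigr)\,\widetilde F_{12}
=\sum_{p,q}E_p\otimes E_q\,\tau(p)^{-1}\otimes\tau(pq)^{-1}\; ,
$$
whereas
$$
\widetilde F_{23}\,(\id\otimes\Delta)\widetilde F
=\sum_{p,q}E_p\otimes E_q\,\tau(p)^{-1}\otimes\tau(q)^{-1}\tau(p)^{-1}\; .
$$
The two sums agree, so $\widetilde F$ satisfies (\ref{twist}).

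By (\ref{DEt}), the twist equation for $K$ with respect to $\widetilde\Delta$
is the cocycle identity for $\psi$. For $F=K\widetilde F$ the two sides of
(\ref{twist}) are
$$
K_{12}\,(\widetilde\Delta\otimes\id)K\cdot
\widetilde F_{12}\,(\Delta\otimes\id)\widetilde F\; ,\qquad
K_{23}\,(\id\otimes\widetilde\Delta)K\cdot
\widetilde F_{23}\,(\id\otimes\Delta)\widetilde F\; ,
$$
and they are equal factor by factor. $\bullet$

\medskip
We denote by $A^F$ the algebra $A$ with the comultiplication
$F\Delta(\cdot)F^{-1}$. It is a Hopf algebra.

\medskip
\noindent
{\bf Remark.} The twist equation for $\widetilde F$ is a form of the
Rota-Baxter identity for the map $B$, in the sense of \cite{GLS}. Twists with
positive coefficients in a bicrossproduct basis were studied by Lu, Yan and
Zhu \cite{LYZ}.

\vspace{0.5cm}
\noindent
{\bf 4.} {\it Group-like elements and characters.}
\vspace{0.5cm}

Let $\Gamma_\tau$ be the group of those $\gamma\in\Gamma$ for which
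$\tau({}^\gamma p)={}^\gamma\tau(p)$ for all $p\in M$. Let
$\Gamma_{\tau,\psi}\subset\Gamma_\tau$ be the stabilizer of the class
$[\psi]\in H^2(M)$, and let $M^\Gamma$ be the group of elements of $M$ which
commute with $\Gamma$.

\medskip
\noindent
{\bf Proposition 2.} {\it One has
$G((A^F)^*)\cong M^\Gamma\times\widehat\Gamma$, and there is an exact sequence
\be
\label{seq}
1\to\widehat M\to G(A^F)\to\Gamma_{\tau,\psi}\to1\; .
\ee
In particular, $A^F$ is biperfect if and only if $M$ and $\Gamma$ are perfect
and the groups $M^\Gamma$ and $\Gamma_{\tau,\psi}$ are trivial.}

\medskip
\noindent
{\bf Proof.} A character of $A$ restricts to a character of $\Gamma$ and to
the evaluation at a point of $M$. By (\ref{A}) this point must lie in
$M^\Gamma$, and there are no other conditions. Conjugation by $F$ does not
affect the product of two characters. This proves the first assertion.

Let $\pi:A\to\C\Gamma$ be the Hopf algebra map $\pi(\gamma f)=f(1)\,\gamma$,
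where $f\in\C(M)$. We have $(\pi\otimes\id)F=1$. An element $g\neq0$ is
group-like in $A^F$ when
\be
\label{gl}
F\,\Delta(g)=(g\otimes g)\,F\; .
\ee
Write $g=\sum_\gamma\gamma f_\gamma$ and apply $\pi\otimes\id$ to (\ref{gl}).
This gives $\gamma f_\gamma=f_\gamma(1)\,g$ for every $\gamma$. Hence
$g=\gamma f$ for a single $\gamma$. The function $f$ has no zeros, since $g$
is invertible. Equation (\ref{gl}) now reads
\be
\label{gl2}
(\gamma^{-1}\otimes\gamma^{-1})\,F\,(\gamma\otimes\gamma)\,\Delta(f)
=(f\otimes f)\,F\; .
\ee
Each side of (\ref{gl2}) has the form
$\sum_{x,y}c(x,y)\,\delta_x\otimes\delta_y\,b(x)$, where the function $c$ has
no zeros and $b(x)\in\Gamma$. Such a sum determines $b$. On the left
$b(x)=\gamma^{-1}B({}^\gamma x)\gamma$, and on the right $b(x)=B(x)$. So $B$
commutes with conjugation by $\gamma$. By (\ref{inv}) the same holds for
$L^{-1}$, hence for $L$, hence for $\tau(p)=L(p)^{-1}p$. Thus
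$\gamma\in\Gamma_\tau$.

Now let $\gamma$ be any element of $\Gamma_\tau$. Then
$\gamma E_p\gamma^{-1}=E_{{}^\gamma p}$, and $\gamma\otimes\gamma$ commutes
with $\widetilde F$. Write $f=\sum_p\varphi(p)E_p$. In view of (\ref{DEt}),
equation (\ref{gl2}) is equivalent to
$$
\psi({}^\gamma p,{}^\gamma q)\,\varphi(pq)=\varphi(p)\,\varphi(q)\,\psi(p,q)\; .
$$
A solution $\varphi$ without zeros exists if and only if $\gamma$ fixes
$[\psi]$. For $\gamma=1$ the solutions are the characters of $M$. So the
homomorphism $g\mapsto\pi(g)=\gamma$ has the image and the kernel shown in
(\ref{seq}). $\bullet$

\medskip
\noindent
{\bf Remark 1.} Let $M=\Gamma$. Then $M^\Gamma$ is the centre of $\Gamma$.
An element $\gamma$ lies in $\Gamma_\tau$ exactly when
$z(\gamma)=\tau(\gamma)^{-1}\gamma$ lies in the centralizer
$C_\Gamma(\tau(\Gamma))$. The map $z(\gamma)=L(\gamma^{-1})^{-1}$ is a
bijection of $\Gamma$, and for $\gamma\in\Gamma_\tau$ we have
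$z(\gamma\gamma')=\tau(\gamma')^{-1}z(\gamma)\,\gamma'=z(\gamma)z(\gamma')$.
Therefore
\be
\label{cent}
\Gamma_\tau\cong C_\Gamma(\tau(\Gamma))\; .
\ee

\medskip
\noindent
{\bf Remark 2.} Proposition 2 is in line with the description of invertible
objects of group-theoretical categories by Gelaki and Naidu \cite{GN}. For
Belavin-Drinfeld twists of small quantum groups the group-like elements were
found by Negron \cite{Ne}.

\vspace{0.5cm}
\noindent
{\bf 5.} {\it Non-semisimple biperfect Hopf algebras.}
\vspace{0.5cm}

We need a perfect group with trivial centre in which a normal abelian subgroup
carries an invariant character of order $2$. Let $n\geq6$ be even, let
$\Alt_n$ be the alternating group, and put
\be
P=\bigl(SL_2(\F_5)^n\rtimes\Alt_n\bigr)\big/\langle(-1,\dots,-1)\rangle\; .
\ee
This group is perfect. Let $Z_0$ be the image of $\{\pm1\}^n$ in $P$. It is a
normal abelian subgroup. Since $n$ is even, the product of the coordinates is
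a well-defined nontrivial character $\varepsilon_0$ of $Z_0$. It is invariant
under $P$.

The quotient $P/Z_0=PSL_2(\F_5)^n\rtimes\Alt_n$ has trivial centre, so the
centre of $P$ lies in $Z_0$. An element of $Z_0$ is a subset of
$\{1,\dots,n\}$, taken up to complement. If it is fixed by $\Alt_n$, then the
subset itself is fixed, because $\Alt_n$ has no subgroup of index $2$. The
subset is then empty or full. Hence $P$ has trivial centre.

Let $\sigma$ be the automorphism of $P$ given by conjugation with a
transposition of two of the $n$ factors. It is not inner, since it induces a
non-inner automorphism of the quotient $\Alt_n$.

Now fix a subgroup $T\subset P$ and form the wreath product
\be
\Gamma=\Map(P,P)\rtimes P\; ,\qquad (v\cdot f)(x)=f(v^{-1}x)\; .
\ee
Define an endomorphism of $\Gamma$ by
\be
\label{tau}
\tau(f,u)=(f_u,1)\; ,\qquad
f_u(x)=\left\{\begin{array}{ll}\sigma(u)\,, & x\in T\,,\\[1mm]
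u\,, & x\notin T\,.\end{array}\right.
\ee
Its square is trivial, so $(\Gamma,\Gamma,\tau)$ is a triple of degree $1$.

\medskip
\noindent
{\bf Lemma.} {\it The group $\Gamma$ is perfect, its centre is trivial, and
$C_\Gamma(\tau(\Gamma))\cong T$.}

\medskip
\noindent
{\bf Proof.} The group $\Gamma$ is generated by copies of $P$, so it is
perfect. An element $(f,v)$ commutes with $\tau(\Gamma)$ if and only if
$$
f(x)\,f_u(v^{-1}x)\,f(x)^{-1}=f_u(x)\qquad\mbox{for all }x,u\in P\; .
$$
If exactly one of the points $x$ and $v^{-1}x$ lay in $T$, this would say that
$\sigma$ is inner. Hence $vT=T$, that is, $v\in T$. For such $v$ the condition
says that every $f(x)$ is central in $P$, so $f=1$. Thus the centralizer is
$\{(1,v):v\in T\}$. It contains the centre of $\Gamma$. An element $v\neq1$
acts nontrivially on $\Map(P,P)$, so the centre is trivial. $\bullet$

\medskip
We shall use Majid's bosonization \cite{Ma} in the following form. Let $Q$ be
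a quasitriangular Hopf algebra, and let $\Lambda=\bigoplus_{i\geq0}\Lambda_i$,
with $\Lambda_0=\C$, be a graded Hopf algebra in the braided category of
$Q$-modules. Then the smash product $\Lambda\# Q$ is a graded Hopf algebra,
and its component of degree zero is the Hopf subalgebra $Q$.

\vspace{0.5cm}
\noindent
{\bf Theorem.} {\it For any finite groups $T_1$ and $T_2$ there are infinitely
many pairwise non-isomorphic non-semisimple Hopf algebras $H$ with
$$
G(H)\cong T_1\; ,\qquad G(H^*)\cong T_2\; .
$$
In particular, non-semisimple biperfect Hopf algebras exist. They can be
chosen to be factorizable.}

\medskip
\noindent
{\bf Proof.} Let $T$ be a finite group. For all large even $n$ it embeds in
$\Alt_n$, and so in $P$. Take $\Gamma$ and $\tau$ as above and $\psi=1$, so
that $F$ is a twist for $D(\Gamma)$. By Proposition 2, formula (\ref{cent})
and the Lemma, the Hopf algebra $D(\Gamma)^F$ has no nontrivial characters,
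and its group-like elements form the group $T$.

The subgroup $Z=\Map(P,Z_0)$ of $\Gamma$ is normal and abelian. It has the
nontrivial $\Gamma$-invariant character
$\varepsilon(f)=\prod_x\varepsilon_0(f(x))$. Let $O\subset Z$ be the set on
which $\varepsilon=-1$; it is nonempty and stable under conjugation. Let $Y$
be the representation of $\Gamma$ induced from $\varepsilon$. Since
$\varepsilon$ is invariant, $Z$ acts on the whole of $Y$ by $\varepsilon$.
The space
$$
V=\bigoplus_{z\in O}z\otimes Y\; ,\qquad
\gamma\,(z\otimes y)={}^\gamma z\otimes\gamma y\; ,
$$
is a $D(\Gamma)$-module, in which $\delta_z$ projects onto $z\otimes Y$ and
$\delta_x$ acts by zero for $x\notin O$. Every element of $O$ acts on $V$ as
$-1$. So the braiding given by (\ref{R}) is
$$
c(v\otimes w)=-\,w\otimes v\; ,\qquad v,w\in V\; .
$$

Give the tensor algebra of $V$ the braided comultiplication in which $V$ is
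primitive. The kernel of $1+c$ on $V\otimes V$ is a submodule consisting of
primitive elements, and it is the space of symmetric tensors. Hence the
exterior algebra $\Lambda(V)$ is a graded Hopf algebra in the category of
$D(\Gamma)$-modules. The element $F$ is a twist for the bosonization as well,
and we put
\be
H_T=\bigl(\Lambda(V)\# D(\Gamma)\bigr)^F\; .
\ee
As $F$ has degree zero, $H_T$ is again a graded Hopf algebra. Its component of
degree zero is $D(\Gamma)^F$.

The components of positive degree form a nonzero nilpotent ideal. Therefore
$H_T$ is not semisimple, and every character vanishes on this ideal. So
$G(H_T^*)$ is trivial. Let $g$ be group-like, with nonzero top component $g_m$
of degree $m$. Then $g\otimes g$ has the nonzero component $g_m\otimes g_m$ of
total degree $2m$, while the coproduct of $g$ has total degree at most $m$.
Hence $m=0$, and $G(H_T)=G(D(\Gamma)^F)\cong T$.

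The non-semisimple Hopf algebra $H=H_{T_1}\otimes H_{T_2}^*$ now has the
required groups. Its dimension tends to infinity with $n$.

Finally, let $H$ be non-semisimple and biperfect. Its Drinfeld double $D(H)$
is factorizable, and it is not semisimple because it contains $H$ as a Hopf
subalgebra. As a coalgebra $D(H)$ is the tensor product of $H^{*{\rm cop}}$
and $H$, and as an algebra it is generated by them. So it is biperfect, as
already noted in \cite{EGGS}. $\bullet$

\medskip
\noindent
{\bf Remark 1.} In \cite{EGGS} both groups are removed at once, by finding an
exact factorization of a simple group into two perfect self-normalizing
subgroups. Here the characters are removed by the choice of the algebra, and
the group-like elements by the twist. This leaves room for a large normal
abelian subgroup, which supports the exterior algebra. Symmetric subcategories
of the category of $D(\Gamma)$-modules, such as the one generated by $V$, are
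described in \cite{NNW}.

\medskip
\noindent
{\bf Remark 2.} A non-semisimple biperfect Hopf algebra has $S^4=\id$ by
\cite{Rad} and $S^2\neq\id$ by \cite{LR}. So $S^2$ is not the conjugation by a
group-like element. The Theorem thus gives nondegenerate braided finite tensor
categories which have no nontrivial invertible objects and no pivotal
structure.

\medskip
\noindent
{\bf Remark 3.} It is also asked in \cite{EGGS} whether a biperfect Hopf
algebra can have odd dimension greater than one. We do not settle this. Our
construction needs a nontrivial perfect group, and such a group has even
order.

\vspace{0.5cm}
\noindent
{\bf 6.} {\it Triples of Lie algebras.}
\vspace{0.5cm}

Let $\gm$ and $\gg$ be subalgebras of a Lie algebra, with
$[\gg,\gm]\subset\gm$. Let $\tau:\gm\to\gm\cap\gg$ be a nilpotent homomorphism
and let $\psi$ be a $2$-cocycle on $\gm$ with values in $\C$. Form the
external semidirect product $\gs=\gg\ltimes\gm$ and the Lie algebra
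$\gd=\gs\ltimes\gs^*$, with its canonical invariant form. The subalgebra
$$
\ga=\gg\oplus{\rm Ann}(\gg)\cong\gg\ltimes\gm^*
$$
of $\gd$ is Lagrangian. The map
$$
j:\gm\to\gs\; ,\qquad j(p)=(\tau(p),\,p-\tau(p))\; ,
$$
is a homomorphism. Its image is complementary to $\gg$, since $1-\tau$ is
invertible. Put
\be
\gb=\{\,j(p)+\xi\;:\;p\in\gm\,,\ \xi\in\gs^*\,,\
\xi(j(q))=\psi(p,q)\mbox{ for all }q\in\gm\,\}\; .
\ee
This subspace is Lagrangian because $\psi$ is skew-symmetric, and it is a
subalgebra because $\psi$ is a cocycle. If $j(p)+\xi$ lies in $\ga\cap\gb$,
then $p=0$, and $\xi$ vanishes on $\gg+j(\gm)=\gs$. So $(\gd,\ga,\gb)$ is a
Manin triple. It makes $\ga$ a Lie bialgebra with $\ga^*=\gb$; we denote its
cocommutator by $\delta$.

Let $\gg_{\tau,\psi}$ consist of those $x\in\gg$ which annihilate the class
$[\psi]\in H^2(\gm,\C)$ and satisfy $\tau([x,p])=[x,\tau(p)]$ for all
$p\in\gm$.

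\medskip
\noindent
{\bf Proposition 3.} {\it There is an exact sequence
$$
0\to(\gm/[\gm,\gm])^*\to\ker\delta\to\gg_{\tau,\psi}\to0\; .
$$
The Lie bialgebra $\ga$ is biperfect if and only if $\gm$ and $\gg$ are
perfect and $\gm^{\gg}=\gg_{\tau,\psi}=0$.}

\medskip
\noindent
{\bf Proof.} Let $x\in\gg$ and $\zeta\in{\rm Ann}(\gg)$. The element $x+\zeta$
lies in $\ker\delta$ when it is orthogonal to $[\gb,\gb]$, that is, when
\be
\label{ker}
\zeta(j([p,q]))+\eta([x,j(p)])-\xi([x,j(q)])=0
\ee
for all $j(p)+\xi$ and $j(q)+\eta$ in $\gb$. Taking $q=0$ and an arbitrary
$\eta\in{\rm Ann}(j(\gm))$, we get $[x,j(p)]\in j(\gm)$. The two components of
$j(p')$ add up to $p'$, so this inclusion means that $[x,j(p)]=j([x,p])$.
Equivalently, $\tau([x,p])=[x,\tau(p)]$. For such $x$ equation (\ref{ker})
becomes
$$
\zeta(j([p,q]))=\psi([x,p],q)+\psi(p,[x,q])\; .
$$
The map $\zeta\mapsto\zeta\circ j$ is an isomorphism of ${\rm Ann}(\gg)$ onto
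$\gm^*$. So a solution $\zeta$ exists if and only if $x$ annihilates $[\psi]$,
and for $x=0$ the solutions are the characters of $\gm$. This gives the exact
sequence.

The Lie algebra $\ga^*$ is perfect if and only if $\ker\delta=0$. The Lie
algebra $\gg\ltimes\gm^*$ is perfect if and only if $\gg$ is perfect and
$\gg\cdot\gm^*=\gm^*$, and the last condition says that $\gm^{\gg}=0$.
$\bullet$

\vspace{0.5cm}
\noindent
{\bf 7.} {\it Examples.}

\vspace{0.5cm}
\noindent
{\bf i) A biperfect Hopf algebra of dimension $921\,600$.}\\
Here the triple has degree $0$, and $F=K$. Let $V$ and $W$ be two copies of
$\F_4^2$, and let $U=V\otimes_{\F_4}W$. Inside $U\rtimes(SL(V)\times SL(W))$
take
$$
M=U\rtimes SL(V)\; ,\qquad \Gamma=\{(g,\overline g):g\in SL_2(\F_4)\}\; ,
$$
where the bar squares the entries of a matrix. Both groups are perfect, and
$$
\dim A=|M|\cdot|\Gamma|=(256\cdot60)\cdot60=921\,600\; .
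$$
An element of $M^\Gamma$ has trivial image in the simple group $SL(V)$. So it
is an invariant vector in $U$, that is, a map of $\F_4\Gamma$-modules from
$V^*\cong V$ to $W$. These simple modules are not isomorphic, since there is a
$g$ whose trace lies outside $\F_2$. Hence $M^\Gamma$ is trivial.

Inner automorphisms act trivially on $H^2(M)$, so $\Gamma$ acts on $H^2(M)$
through its isomorphism with $SL(W)$. By Proposition 2 it remains to find a
class with trivial stabilizer in $SL(W)$. We write cohomology additively and
use two known facts.

The first is Tahara's theorem \cite{Ta}. Let a finite group $J$ act on a
finite abelian group $X$. Then $H^2(X\rtimes J)=H^2(J)\oplus\widetilde H^2$,
where $\widetilde H^2$ is the kernel of the restriction to $J$. The kernel of
the restriction $\widetilde H^2\to H^2(X)$ is isomorphic to
$H^1(J,\widehat X)$, naturally in $X$. The second fact is that the Schur
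multipliers of $SL_2(\F_4)$ and $PSL_3(\F_4)$ are $\Z_2$ and
$\Z_4\times\Z_4\times\Z_3$, respectively \cite{Atlas}.

The group $M_0=V\rtimes SL(V)$ is a parabolic subgroup of $PSL_3(\F_4)$, of
index $21$. Restriction to a subgroup of odd index is injective on the
$2$-part of cohomology. So there is a class $a\in\widetilde H^2\subset
H^2(M_0)$ of order $4$. The groups $H^1(SL(V),\widehat V)$ and $H^2(V)$ are
annihilated by $2$. Hence $a$ restricts nontrivially to $V$, and $2a$ is a
nonzero element of $H^1(SL(V),\widehat V)$.

Classes in $H^2(V)$ correspond to alternating bicharacters. The
$\F_2SL(V)$-module $V$ is simple, with endomorphism field $\F_4$. So it has
exactly four invariant bicharacters, and the restriction of $a$ corresponds to
\be
\label{form}
(v,v')\mapsto(-1)^{{\rm Tr}(\mu\det(v,v'))}\; ,\qquad\mu\in\F_4^*\; ,
\ee
where Tr is the trace from $\F_4$ to $\F_2$.

A linear form $w$ on $W$ defines the homomorphism
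$$
p_w:M\to M_0\; ,\qquad p_w(v\otimes x,\,k)=(w(x)\,v,\,k)\; ,
$$
and $p_w\circ h=p_{w\circ h}$ for $h\in SL(W)$. By naturality, the class
$p_w^*(2a)$ lies in $H^1(SL(V),\widehat U)$ and is additive in $w$. It is
nonzero for $w\neq0$, because $p_w$ then has a section. Choose a basis
$w_1,w_2$ of $W^*$ and put
\be
[\psi]=p_{w_1}^*(a)+p_{w_2}^*(2a)\; .
\ee

Suppose that $h\in SL(W)$ fixes $[\psi]$. The restriction of $[\psi]$ to $U$
corresponds to the pull-back of (\ref{form}) by $p_{w_1}$. The radical of this
bicharacter is $V\otimes\ker w_1$, so $w_1\circ h=\lambda w_1$ for some
$\lambda\in\F_4^*$. The element $h$ then replaces $\mu$ by $\lambda^2\mu$.
Hence $\lambda=1$. Since $\det h=1$, we have $w_2\circ h=w_2+t\,w_1$ for some
$t\in\F_4$, and
$$
h^*[\psi]=[\psi]+p_{tw_1}^*(2a)\; .
$$
This forces $t=0$ and $h=1$. Thus $A^F$ is biperfect, which answers (b). Its
dimension is less than $|M_{24}|/265$.

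\vspace{0.5cm}
\noindent
{\bf ii) A biperfect Lie bialgebra of dimension $12$.}\\
Let $V$ and $W$ be the simple $sl_2$-modules of dimensions $2$ and $3$. Inside
$(sl_2\oplus sl_2)\ltimes(V\otimes W)$, where the first summand acts on $V$
and the second on $W$, take
$$
\gm=(sl_2\oplus0)\ltimes(V\otimes W)\; ,\qquad
\gg=\{(x,x):x\in sl_2\}\; ,\qquad\tau=0\; .
$$
Both Lie algebras are perfect. As a $\gg$-module, $\gm$ is a sum of simple
modules of dimensions $3$, $2$ and $4$, so $\gm^{\gg}=0$.

Let $\omega$ be the invariant symplectic form on $V$. Choose a basis of $W$
which is orthonormal for the invariant symmetric form, and let $b$ be the
symmetric form with the matrix ${\rm diag}(1,2,3)$ in this basis. The form
$\psi=\omega\otimes b$ on $V\otimes W$, extended by zero, is a $2$-cocycle on
$\gm$, because $\omega$ is invariant.

Suppose that $(x,x)$ annihilates $[\psi]$. A coboundary vanishes on the
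abelian subalgebra $V\otimes W$, so $\omega\otimes(x\cdot b)=0$. In the chosen
basis $x$ is then a skew-symmetric matrix which commutes with
${\rm diag}(1,2,3)$. Hence $x=0$. By Proposition 3 the Lie bialgebra
$\ga=\gg\ltimes\gm^*$, of dimension $3+9=12$, is biperfect. This answers (c).

The Drinfeld double of $\ga$ is quasitriangular and has dimension $24$. Its
dual Lie algebra is isomorphic to the direct sum of $\ga$ and $\ga^*$, so it
is perfect. The cocommutator of the double is therefore injective, which
answers (d).

\vspace{0.5cm}
\noindent
{\bf iii) A quasitriangular example of degree $1$.}\\
An answer to (c) and (d) can also be obtained from $\tau$ alone, as in
Section 5. Let $V=\C^2$ and $\gk=sl(V)$. Realize $\gp=sl(V)\ltimes V$ by
$3\times3$ matrices, and let it act on $W={\rm Mat}_3(\C)$ by left
multiplication. Put
$$
\gm=\gg=(\gk\oplus\gp)\ltimes(V\otimes W)\; ,\qquad
\tau(k,(x,v),u)=(x,\,0,\,v\otimes1)\; ,\qquad\psi=0\; .
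$$
The Lie algebra $\gg$ is perfect, and $\tau$ is an endomorphism with
$\tau^2=0$. An element which commutes with $\gk$ lies in $\gp$. If it also
commutes with $V\otimes1$, it is zero. So $\tau(\gg)$ has zero centralizer,
and in particular $\gm^{\gg}=0$.

An element $y$ lies in $\gg_{\tau,\psi}$ only if $y-\tau(y)$ centralizes
$\tau(\gg)$. Hence $\gg_{\tau,\psi}=0$, and $\ga=\gg\ltimes\gg^*$ is a
biperfect Lie bialgebra of dimension $52$. For $\tau=0$ the same Lie algebra
$\ga$ is the Drinfeld double of $\gg$ with zero cocommutator. A change of the
Lagrangian complement $\gb$ is a twist, so $\ga$ is quasitriangular.

\medskip
\noindent
{\bf Remark.} We do not know whether the dimensions $921\,600$ and $12$ are
the smallest possible.

\end{document}
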